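# Large-Order Behavior of a Quantum Mirror Curve from Finite Determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trans-series solutions of the refined holomorphic anomaly equations predict how the perturbative spectrum of a quantum mirror curve diverges. These predictions have so far rested on numerical tests. We prove the prediction for local $\mathbb F_0$ directly from the difference equation, including the Stokes constant and all subleading corrections. We also extend it from unit mass to every mass $m>0$ and every complex level $\nu$. The growth is governed by the actions $\pm16\,{\rm Ti}_2(m^{\pm1/4})$, where ${\rm Ti}_2$ is the inverse tangent integral, and by the regular part of the quantum mirror map at the conifold point. The proof expresses the all-orders quantum volume in terms of finite tridiagonal determinants.

## 1 Introduction

The late terms of a perturbative series carry information about tunneling. For Schrödinger operators this was discovered by Bender and Wu [1], and it was established through resonance estimates [2] and the exact WKB method [3]. The quantization of mirror curves leads instead to difference operators [4, 5], whose perturbative series are much less understood.

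Codesido, Mariño and Schiappa [6] approached this problem through trans-series solutions of the refined holomorphic anomaly equations. Their most explicit prediction for a spectrum concerns the local $\mathbb F_0$ operator
$$
\mathsf O=e^{\mathsf x}+m\,e^{-\mathsf x}+e^{\mathsf y}+e^{-\mathsf y},\qquad[\mathsf x,\mathsf y]=i\hbar ,\tag{1.1}
$$
at $m=1$. They predicted the complete large-order expansion of the eigenvalue series $\sum_\ell\kappa_\ell\hbar^\ell$, computed in [7]. The action is $-16\mathsf C$, where $\mathsf C$ is Catalan's constant. The action and the overall constant were fixed from the behavior of the computed coefficients, and the authors pointed out that no derivation from the difference equation was available.

The same series describes the Landau levels of the Harper–Hofstadter model [8]. Its instanton sectors were studied in [9, 10], again for $m=1$, and multi-instanton solutions of the anomaly equations were found in [11]. These works combine formal arguments with numerical evidence. There is a rigorous semiclassical theory of Harper's equation [12, 13], but to our knowledge it has not produced large-order asymptotics.

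In this paper we prove the prediction of [6] and determine the large-order behavior for all masses. For the level $N=0,1,2,\dots$, the leading term is
$$
\kappa_\ell\sim(-1)^\ell\,\frac{2\epsilon_m\,m^{1/4}}{\pi\,(N!)^2}\left(\frac{32\,m^{1/4}}{1+\sqrt m}\right)^{2N+1}\frac{\Gamma(\ell+2N)}{A_*^{\ell+2N}},\qquad A_*=16\,{\rm Ti}_2\big(\min\{m^{1/4},m^{-1/4}\}\big),\tag{1.2}
$$
where $\epsilon_1=2$ and $\epsilon_m=1$ for $m\neq1$. The full result, Theorem 5, holds to all orders in $1/\ell$ and for complex $\nu=N+\frac12$. It is locally uniform in $m$, so it also describes the crossover at $m=1$. For generic $\nu$ it contains a second family of terms, with the opposite action, which does not appear in [6].

The proof assumes neither the anomaly equations nor resurgence. We write the quantum volume as a sum over finite chains of lattice sites. The term with $n$ sites is holomorphic for $|\hbar|\lesssim2\pi/n$ and exponentially small in $n$. Cauchy's formula, applied term by term, then produces the factorial growth.

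Section 2 constructs the perturbative series and the regular part of the quantum mirror map. Section 3 derives the determinant representation, and Section 4 proves the large-order formula. Section 5 compares it with earlier results, and Section 6 lists open problems. Two appendices contain the determinant estimates and the first explicit coefficients.

## 2 Uniform WKB and the quantum mirror map

### 2.1 The difference equation

Let $\lambda=\sqrt m$. After a shift of $\mathsf x$, the operator is $2\cosh\mathsf y+2\lambda\cosh\mathsf x$. With $x=iu$ and $h=-\hbar$, its eigenvalue equation is Harper's equation,
$$
\psi(u+h)+\psi(u-h)=w(u)\psi(u),\qquad w(u)=\kappa-2\lambda\cos u .\tag{2.1}
$$
The Wronskian
$$
[f,g](u)=f(u-\tfrac h2)\,g(u+\tfrac h2)-f(u+\tfrac h2)\,g(u-\tfrac h2)
$$
of two solutions is $h$-periodic. For formal WKB solutions it is therefore constant.

The conifold point is $\kappa_c=2+2\lambda$. There, the equation $2\cosh\varphi=w$ is solved by
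$$
\varphi(u)=2\,{\rm arcsinh}\big(\sqrt\lambda\,\sin\tfrac u2\big).
$$
This function is holomorphic near the real axis and in the strip $0<{\rm Re}\,u<2\pi$. Taking the real part of $\sinh(\varphi/2)$ gives, in the strip,
$$
\sinh\frac{{\rm Re}\,\varphi(u)}2\ \ge\ \sqrt\lambda\,\sin\frac{{\rm Re}\,u}2\,\cosh\frac{{\rm Im}\,u}2 .\tag{2.2}
$$
The action is
$$
A(\lambda)=2\int_0^{2\pi}\varphi\,du=16\,{\rm Ti}_2(\sqrt\lambda),\qquad{\rm Ti}_2(z)=\int_0^z\frac{\arctan t}t\,dt ,\tag{2.3}
$$
as one checks by differentiating in $\sqrt\lambda$. In particular $A(1)=16\mathsf C$ and $A(\lambda)\le16\sqrt\lambda$. We will also use $k=2\sqrt\lambda/(1+\lambda)$.

### 2.2 The uniform WKB method

We adapt the uniform WKB ansatz of [14, 15] to (2.1). A related construction for simple turning points of difference equations is given in [16]. Let
$$
U(\xi)=D_{\nu-1/2}\big(\sqrt{2/h}\,\xi\big),\qquad h^2U''=(\xi^2-2s)U,\qquad s=h\nu ,
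$$
where $D_\mu$ is the parabolic cylinder function. Let $G(\xi,\tilde\xi)$ solve this equation in $\tilde\xi$, with $G=0$ and $h\,\partial_{\tilde\xi}G=1$ at $\tilde\xi=\xi$. Any two solutions satisfy
$$
U_1(\xi)U_2(\tilde\xi)-U_2(\xi)U_1(\tilde\xi)=h\,(U_1U_2'-U_1'U_2)\,G(\xi,\tilde\xi).\tag{2.4}
$$
Hence, for any three points,
$$
G(\xi,\xi_+)U(\xi_-)+G(\xi_-,\xi)U(\xi_+)=G(\xi_-,\xi_+)U(\xi).
$$
It follows that $\Psi(u)=\alpha(u)\,U(\xi(u))$ solves (2.1) provided that
$$
\begin{aligned}
\alpha(u-\tfrac h2)\,\alpha(u+\tfrac h2)\,G\big(\xi(u-\tfrac h2),\xi(u+\tfrac h2)\big)&=1,\\
\alpha(u-h)\,\alpha(u+h)\,G\big(\xi(u-h),\xi(u+h)\big)&=w(u).
\end{aligned}\tag{2.5}
$$

Let $\xi_0=\lambda^{1/4}u+\dots$ be the odd function with $\xi_0^2=2\int_0^u\varphi$. Fix a rectangle $\mathcal R=\{|{\rm Re}\,u|<7\pi/4,\ |{\rm Im}\,u|<\eta\}$. We take $\eta$ so small that $\xi_0$ is holomorphic, ${\rm Re}\,\xi_0'>0$ and $\sinh\varphi/u\ne0$ on its closure.

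**Proposition 1.** *The system (2.5) has a formal solution $\xi=\xi_0+\dots$, $\alpha$, $\kappa=\kappa_c+\dots$ in powers of $s$ and $h^2$. Its coefficients are holomorphic on $\mathcal R$, with $\xi$ odd and $\alpha$ even. The coefficient of each power of $h$ converges for small $s$, on any compact subset of $\mathcal R$.*

*Proof.* The function $G(\xi,\xi+h\sigma)$ is entire in $(\xi,\sigma,s,h)$. At $h=0$ it equals $\sinh(\sigma q)/q$, where $q^2=\xi^2-2s$. Both equations in (2.5) are even in $h$. The first determines $\alpha$ in terms of $\xi$ and its derivatives, starting with $\alpha^2=q/\sinh(\xi'q)$. The second then becomes
$$
2\cosh(\xi'q)+O(h^2)=\kappa-2\lambda\cos u .\tag{2.6}
$$
At $s=h=0$ it is solved by $(\xi_0,\kappa_c)$. The linearized equation with an even source $f$ is $2\sinh\varphi\,(\xi_0\,\delta\xi)'-\delta\kappa=f$. Its unique solution with $\delta\xi$ odd and holomorphic is
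$$
\delta\kappa=-f(0),\qquad\delta\xi=\frac1{\xi_0}\int_0^u\frac{f-f(0)}{2\sinh\varphi}\,du .
$$
This gives the formal solution recursively.

The inverse just displayed is bounded from even bounded holomorphic functions to odd ones with bounded derivative. The analytic implicit function theorem therefore gives convergence in $s$ at order $h^0$. The linearization remains invertible for small $s$. It gives the higher orders in $h$ on slightly smaller rectangles. ∎

Setting $s=h\nu$ defines
$$
\kappa(\nu,\hbar)=\sum_{\ell\ge0}\kappa_\ell(\nu)\hbar^\ell=\kappa_c+2\sqrt\lambda\,\nu\hbar+\frac{1+\lambda}{32}(4\nu^2+1)\hbar^2+\dots\tag{2.7}
$$
The $\kappa_\ell$ are polynomials in $\nu$. For $\nu=N+\frac12$, the function $U$ is a Hermite polynomial times a Gaussian, so (2.7) is the Rayleigh–Schrödinger series of the $N$-th level. The displayed terms follow from first-order perturbation theory.

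We write $s(\kappa,h)=s_0(\kappa)+O(h^2)$ for the inverse of $\kappa(s,h)$. Integrating $\xi'q$ between the turning points in (2.6) gives
$$
s_0=-\frac{{\rm vol}_0}{2\pi},\qquad{\rm vol}_0={\rm area}\{2\cosh y+2\lambda\cosh x\le\kappa\}.\tag{2.8}
$$
The series $-2\pi s(\kappa,h)$ is the quantum volume.

### 2.3 The quantum mirror map near the conifold point

For real $\kappa>\kappa_c$, let $r(u)$ be the formal solution of $r(u)=w(u)-1/r(u+h)$ whose leading term is larger than one. Define
$$
\Pi(\kappa,h)=\int_0^{2\pi}\log r(u)\,du .
$$
At $m=1$, $\Pi/\pi$ is the quantum mirror map $t$ of [6]. We compare it with the Wronskian
$$
W=[\Psi(u),\Psi(2\pi-u)]=\Psi(\pi-\tfrac h2)^2-\Psi(\pi+\tfrac h2)^2 .
$$

Fix a small $s=-\tau<0$. Then $U$ has a WKB expansion on the whole real axis [17, §12.10], and $\Psi(u-h)/\Psi(u)=r(u)$. Since $r$ is periodic, $\Psi(u+2\pi)=e^{-\Pi/h}\Psi(u)$. Also $\Psi(-u)=\alpha(u)U(-\xi(u))$. The differential Wronskian of $D_\mu(z)$ and $D_\mu(-z)$ is $\sqrt{2\pi}/\Gamma(-\mu)$. So (2.4) and (2.5) give
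$$
W=e^{-\Pi/h}\,[\Psi(u),\Psi(-u)]=\frac{2\sqrt{\pi h}}{\Gamma(\frac12-\nu)}\,e^{-\Pi/h},\tag{2.9}
$$
with the Gamma function replaced by its Stirling series.

On the other hand, $\xi_0(\pi)>0$. Near this point the WKB series of $U$, normalized at $+\infty$, has coefficients analytic at $s=0$. Re-expanding it at $s=h\nu$ gives the usual large-argument expansion at fixed $\nu$. Therefore
$$
W=\sqrt{2h}\;h^{-\nu}\,e^{-\Pi_{\rm reg}(s,h)/h},\tag{2.10}
$$
where $\Pi_{\rm reg}$ is a power series in $s$ and $h$. This holds both at fixed $s$ and at fixed $\nu$. Comparing with (2.9),
$$
\Pi=\Pi_{\rm reg}-h\log\frac{h^{\tau/h}\,\Gamma(\frac12+\frac\tau h)}{\sqrt{2\pi}}=\Pi_{\rm reg}-\tau\log\tau+\tau+\frac{h^2}{24\tau}+\dots\tag{2.11}
$$
Thus $\Pi_{\rm reg}$ is the regular part of the quantum mirror map at the conifold point, in the sense of [6]. Its constant term is $A(\lambda)/2$.

## 3 The quantum volume from finite determinants

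### 3.1 Determinants and closed walks

Consider the $n$ sites $u+jh$, with $j=-\frac{n-1}2,\dots,\frac{n-1}2$. Let $\Delta_n(u)$ be the tridiagonal determinant with diagonal entries $w(u+jh)$ and off-diagonal entries $-1$, and put $\Delta_0=1$. For $n\ge2$ define
$$
f_n(u)=\log\left(1-\frac1{\Delta_{n-1}(u-\frac h2)\,\Delta_{n-1}(u+\frac h2)}\right),\qquad J_n(\kappa,h)=\int_{\mathbb R}f_n(\pi+ix)\,dx .\tag{3.1}
$$

To a closed walk $\gamma$ on the sites, with nearest-neighbor steps and a marked starting point, assign the weight
$$
{\rm wt}_\gamma(u)=\frac1{|\gamma|}\prod_{i=1}^{|\gamma|}\frac1{w(u+\gamma_ih)} .
$$
If $|w|>2$ on the sites, expanding the trace of the logarithm gives $\log\Delta_n=\sum_j\log w(u+jh)-\sum_\gamma{\rm wt}_\gamma$. By the Desnanot–Jacobi identity,
$$
e^{f_n}=\frac{\Delta_n(u)\,\Delta_{n-2}(u)}{\Delta_{n-1}(u-\frac h2)\,\Delta_{n-1}(u+\frac h2)} .
$$
Hence $-f_n$ is the total weight of the walks that visit both end sites. Translating a walk does not change the Taylor coefficients of its integral, so
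$$
S(\kappa,h):=\sum_{n\ge2}J_n=-\sum_\gamma\int_{\mathbb R}{\rm wt}_\gamma(\pi+ix)\,dx .\tag{3.2}
$$
Here $\gamma$ runs over the closed walks on $\mathbb Z$ that start at $0$. The sums are taken coefficientwise in $h$. They converge and are analytic near $\kappa_c$, because $w\ge\kappa+2\lambda>2$ on the contour.

In the same way, $\log r-\log w$ is minus the total weight of the walks whose leftmost site is $u$. So, for $\kappa>\kappa_c$,
$$
\Pi=\int_0^{2\pi}\log w\,du-\sum_\gamma\int_0^{2\pi}{\rm wt}_\gamma(u)\,du .\tag{3.3}
$$

### 3.2 From classical to quantum periods

Quantum periods can be obtained by applying differential operators to classical ones [4, 18]. We need an all-orders version that also applies to the open contour in (3.2).

Replace the operator by $2a\cosh\mathsf y+2b\cosh\mathsf x$. Then $w=\kappa-2b\cos u$, and each step of a walk carries a factor $a$. The quantities $s$, $S$ and $\Pi-2\pi\log a$ are homogeneous of degree zero in $(\kappa,a,b)$. A subscript $0$ will denote their values at $h=0$.

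For even $n_a,n_b$, let $\mathcal D(n_a,n_b)$ be the average of $e^{ih\cdot{\rm area}}$ over the closed walks on $\mathbb Z^2$ with $n_a$ vertical and $n_b$ horizontal steps. Moments of this signed area were studied in [19].

**Lemma 2.** *Each Taylor coefficient of $\mathcal D$ in $h$ is a symmetric polynomial in $n_a,n_b$. The difference $\mathcal D-1$ is divisible by $n_an_b$, and its bilinear part is exactly $-h^2n_an_b/24$. Moreover $\mathcal D=1-h^2n_an_b/24+O(h^4)$.*

*Proof.* Take arbitrary numbers $n_1,n_2$ of the two kinds of horizontal step and $n_3,n_4$ of the two kinds of vertical step. Order the steps by independent uniform times $t_i$. The area, measured from the chord, is $\frac12\sum_{i<j}\omega_{ij}\,{\rm sgn}(t_j-t_i)$, where $\omega_{ij}$ is the determinant of two steps.

A moment of the area is a finite sum over patterns of coinciding indices. Each pattern is counted by falling factorials in $n_1,\dots,n_4$, so the moment is a polynomial. It vanishes when all steps are parallel, which gives the divisibility. Odd moments vanish by time reversal. The variance is
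$$
\tfrac1{12}\Big[\sum_{i<j}\omega_{ij}^2+\sum_i\Big(\sum_j\omega_{ij}\Big)^2\Big],
$$
which equals $n_an_b/12$ for closed walks.

The coefficient of $n_1n_3$ can be computed at $n_2=n_4=0$. There the average is a $q$-binomial coefficient divided by the ordinary one. Its logarithm is
$$
\mathcal L(n_1+n_3)-\mathcal L(n_1)-\mathcal L(n_3),\qquad\mathcal L(n)=\sum_{j=1}^n\log\frac{\sin(jh/2)}{jh/2}.
$$
By Faulhaber's formula, $\sum_{j\le n}j^{2p}$ has no $n^2$ term for $p\ge2$. The coefficient of $n_1n_3$ is therefore $-h^2/24$. The other three bilinear coefficients are equal to it by symmetry. ∎

From now on $\mathcal D$ denotes the operator $\mathcal D(\vartheta_a,\vartheta_b)$, where $\vartheta_a=a\partial_a$ and $\vartheta_b=b\partial_b$.

**Proposition 3.** *One has $\Pi=\mathcal D\,\Pi_0$, $S=\mathcal D\,S_0$ and $s=\mathcal D\,s_0$.*

*Proof.* For real $h$ and large $\kappa$, $\Pi$ is the large-$n$ limit of $n^{-1}\int_0^{2\pi}\log\Delta_n\,du$. Expanding in $1/\kappa$ gives
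$$
\frac\Pi{2\pi}=\log\kappa-\sum\frac{a^{n_a}b^{n_b}\,e^{ih\cdot{\rm area}}}{(n_a+n_b)\,\kappa^{n_a+n_b}},
$$
summed over the closed walks on $\mathbb Z^2$ that start at the origin. This is the known constant-term formula for the quantum mirror map [20, 21]. It gives $\Pi=\mathcal D\,\Pi_0$, first for large $\kappa$ and then by analytic continuation.

For $S$, write $w=\kappa-b_1e^{iu}-b_2e^{-iu}$ and consider a walk of length $2p$. Each Taylor coefficient of its weight is a combination of terms $b_1^ib_2^j\,\partial_{b_1}^i\partial_{b_2}^j\,w^{-2p}$ with numerical coefficients. On either contour, the integral of $w^{-2p}$ depends only on $b_1b_2=b^2$. So the terms of order $a^{2p}$ in (3.2) and (3.3) are obtained from their classical limits by one and the same polynomial in $\vartheta_b$, at each order in $h$. By the result for $\Pi$, this polynomial agrees with $\mathcal D(2p,\cdot)$ at all even integers $n_b\ge0$, and hence identically. This proves $S=\mathcal DS_0$.

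Finally, (2.11) shows that, at each order in $h$,
$$
\Pi=s(\kappa,h)\log(\kappa-2a-2b)+\text{(meromorphic at the conifold point)}.
$$
Taking the coefficient of the logarithm in $\Pi=\mathcal D\,\Pi_0$ gives $s=\mathcal Ds_0$. ∎

The function $\Pi_0=\frac1{2\pi}\int_0^{2\pi}\!\int_0^{2\pi}\log(\kappa-2a\cos v-2b\cos u)\,du\,dv$ is symmetric in $a,b$, and so is $s_0$. Hence $\Pi$ and $s$ are symmetric as well.

Return to $a=1$, $b=\lambda$, and let a tilde denote the dual problem, with $(\kappa,\lambda)$ replaced by $(\kappa/\lambda,1/\lambda)$. Then
$$
\tilde s=s,\qquad\tilde\Pi_{\rm reg}=\Pi_{\rm reg}-2\pi\log\lambda .\tag{3.4}
$$

### 3.3 The quantization condition

**Proposition 4.** *As formal series in $h$, with coefficients analytic near $\kappa_c$,*
$$
-\pi\,s(\kappa,h)=E(\kappa,h)+\sum_{n\ge2}\big(J_n+\tilde J_n\big),\tag{3.5}
$$
*where*
$$
E={\rm arccosh}^2\frac\kappa2+{\rm arccosh}^2\frac\kappa{2\lambda}-\log^2\lambda-\frac{\pi^2}3-\frac{h^2}{12}.
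$$

*Proof.* We first prove the classical identity for $\kappa>2a+2b$. Let
$$
Y(x)=\big[(\kappa-2b\cosh x)^2-4a^2\big]^{-1/2},\qquad I(a,b)=\int_{\mathbb R+i\pi}Y\,dx .
$$
The function $Y$ is holomorphic for $0<{\rm Im}\,x\le\pi$ and positive on ${\rm Im}\,x=\pi$. Its branch points on the real axis are $\pm x_0$ and $\pm x_1$, where $2b\cosh x_0=\kappa-2a$ and $2b\cosh x_1=\kappa+2a$. On the real axis $Y$ is positive for $|x|<x_0$, negative for $|x|>x_1$, and imaginary in between.

Move the contour to the real axis and take the real part. The interval $|x|<x_0$ contributes $\frac12\partial_\kappa{\rm vol}_0$. The two outer intervals contribute $-I(b,a)$, by the substitution $2b\cosh x=\kappa+2a\cosh y$. Thus
$$
\tfrac12\,\partial_\kappa{\rm vol}_0=I(a,b)+I(b,a).
$$

Summing (3.2) at $h=0$ gives
$$
S_0(a,b)=\int_{\mathbb R}\log\frac{1+\sqrt{1-4a^2/w^2}}2\,dx,\qquad w=\kappa+2b\cosh x .
$$
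Hence $I(a,b)=\partial_\kappa\big[S_0(a,b)+{\rm arccosh}^2(\kappa/2b)\big]$. As $\kappa\to\infty$, we have $S_0\to0$ and
$$
{\rm vol}_0=4\log\frac\kappa a\,\log\frac\kappa b-\frac{2\pi^2}3+o(1),
$$
since each corner of the limiting rectangle loses an area $\pi^2/6$. Integrating in $\kappa$ and using (2.8),
$$
-\pi s_0=S_0(a,b)+S_0(b,a)+{\rm arccosh}^2\frac\kappa{2a}+{\rm arccosh}^2\frac\kappa{2b}-\log^2\frac ba-\frac{\pi^2}3 .
$$

Now apply $\mathcal D$ and use Proposition 3. By Lemma 2, $\mathcal D$ fixes any function that is independent of $a$ or of $b$. It sends $\log^2(b/a)$ to $\log^2(b/a)+h^2/12$. This gives (3.5). ∎

## 4 Application: large-order behavior

### 4.1 The large-order formula

Define coefficients $\mu_r(\nu)$ by
$$
-\frac{h^{-2\nu}}{\pi\,\Gamma(\nu+\frac12)^2}\,\frac{\partial\kappa}{\partial\nu}\,\exp\left(-\frac2h\,\Pi_{\rm reg}(h\nu,h)\right)=h^{1-2\nu}e^{-A(\lambda)/h}\sum_{r\ge0}\mu_r(\nu)\,h^r .\tag{4.1}
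$$
By (3.4), replacing $\Pi_{\rm reg}$ by $\tilde\Pi_{\rm reg}$ on the left only replaces $A(\lambda)$ by $A(1/\lambda)$ on the right. Appendix B gives
$$
\mu_0=\frac{2\sqrt\lambda}\pi\,\frac{(16k)^{2\nu}}{\Gamma(\nu+\frac12)^2},\qquad\mu_1=-\mu_0\,\frac{12(3-2k^2)\nu^2+24\nu+9+2k^2}{96\,k}.\tag{4.2}
$$

**Theorem 5.** *Let $A_\pm=16\,{\rm Ti}_2(m^{\pm1/4})$ and $A_*=\min(A_+,A_-)$. For every $R\ge1$, as $\ell\to\infty$,*
$$
\begin{aligned}
\kappa_\ell(\nu)=\sum_\pm\sum_{r=0}^{R-1}\Bigg[(-1)^\ell\mu_r(\nu)\,\frac{\Gamma(\ell+2\nu-1-r)}{A_\pm^{\,\ell+2\nu-1-r}}&+\mu_r(-\nu)\,\frac{\Gamma(\ell-2\nu-1-r)}{A_\pm^{\,\ell-2\nu-1-r}}\Bigg]\\
&+O\left(\frac{\Gamma(\ell+2|{\rm Re}\,\nu|-1-R)}{A_*^{\,\ell}}\right).
\end{aligned}\tag{4.3}
$$
*The estimate is uniform for $\nu$ in compact subsets of $\mathbb C$ and $m$ in compact subsets of $(0,\infty)$.*

The rest of this section proves the theorem. All constants below are locally uniform in $(\nu,\lambda)$, and $c,C$ denote positive constants that may change from line to line.

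Fix $B>4\pi\sqrt\lambda\,|\nu|+1$ and then a sufficiently large $M$. Set
$$
\rho_n=\frac{2\pi-M/\sqrt n}n,\qquad\Omega_n=\{|\kappa-\kappa_c|\le B/n,\ |h|\le\rho_n\}.
$$
For $h=\rho_n$, the chain of $n$ sites reaches almost from the well at $u=0$ to the well at $u=2\pi$. We need two estimates, which are proved in Appendix A. In both, $A=A(\lambda)$. They also hold for the dual problem.

**Lemma 6.** *For large $n$, $f_n(\pi+ix)$ is holomorphic on $\Omega_n$ for all real $x$, and*
$$
|f_n(\pi+ix)|\le n^C\exp\Big(-\frac A{\rho_n}-cn\log\cosh\frac x2\Big).
$$
*For $h=\rho_ne^{i\theta}$, the bound holds with an extra factor $e^{-cn\sin^2\theta}$.*

For the second estimate, we use the Borel–Ritt theorem to realize the formal series of Section 2, at fixed $\nu$, as holomorphic functions in a narrow sector around $h>0$. Different choices differ by $O(h^\infty)$.

**Lemma 7.** *Let $h=\rho_ne^{i\theta}$, with $|\theta|,|x|\le n^{-1/3}$, and let $\kappa=\kappa(\nu,-h)+O(n^{-\infty})$. Then*
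$$
f_n(\pi+ix)=-W^2g(v_1)\,g(v_2)\,\big(1+O(n^{-\infty})\big),
$$
*where*
$$
v_{1,2}=\pi\pm ix-\frac{nh}2,\qquad g(v)=\frac1{\Psi(v-\frac h2)\,\Psi(v+\frac h2)} .
$$

### 4.2 Truncated quantization conditions

Consider the finite sums
$$
Q_n(\kappa,h)=\pi h\nu+E(\kappa,h)+\sum_{j=2}^n(J_j+\tilde J_j).
$$
By Proposition 4, their formal limit is
$$
Q=\pi\big(h\nu-s(\kappa,h)\big)=\pi h\nu+\frac{\pi(\kappa-\kappa_c)}{2\sqrt\lambda}+\text{higher-order terms}.
$$

For large $j$, Lemma 6 shows that $J_j$ and $\tilde J_j$ are holomorphic and $O(e^{-cj})$ on $\Omega_j$. The finitely many remaining terms are holomorphic near $(\kappa_c,0)$, by the walk expansion. On the smaller set $\Omega_n$, the Taylor remainder of order $K$ of $J_j$ is therefore $O\big(e^{-cj}(j/n)^K\big)$. The Taylor coefficients of the omitted terms, with $j>n$, are exponentially small in $n$. It follows that, on $\Omega_n$, the function $Q_n$ differs from the Taylor polynomial of $Q$ of degree $K-1$ by $O(n^{-K})$, for every $K$.

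By Rouché's theorem and the choice of $B$, for $n\ge n_0$ and $|h|\le\rho_n$ the function $Q_n$ has a unique zero $\kappa^{(n)}(h)$ with $|\kappa-\kappa_c|<B/n$. This zero is holomorphic in $h$, and it agrees with the series $\kappa(\nu,-h)$ up to $O(n^{-\infty})$. In particular, its $\ell$-th Taylor coefficient tends to $(-1)^\ell\kappa_\ell$ as $n\to\infty$.

At the formal zero, $\partial_\kappa Q=-\pi h/\partial_\nu\kappa$. Subtracting the equations for $n$ and $n-1$ thus gives
$$
\kappa^{(n)}-\kappa^{(n-1)}=\frac{\partial_\nu\kappa}{\pi h}\,\big(J_n+\tilde J_n\big)\Big|_{\kappa=\kappa^{(n)}}\,\big(1+O(n^{-\infty})\big).\tag{4.4}
$$
We now apply Cauchy's formula to each difference on its own circle:
$$
(-1)^\ell\kappa_\ell=O(\rho_{n_0}^{-\ell})+\sum_{n>n_0}\frac1{2\pi i}\oint_{|h|=\rho_n}\big(\kappa^{(n)}-\kappa^{(n-1)}\big)\,\frac{dh}{h^{\ell+1}} .\tag{4.5}
$$

### 4.3 The one-instanton contribution

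Consider the contribution of $J_n$ to (4.5). We call a term *negligible* if it is $O(\ell^{-\infty})\,\Gamma(\ell)A^{-\ell}$.

Let $\delta=\ell^{-1/2}\log\ell$, and define the real number $n_*$ by $\rho_{n_*}=A/\ell$. By Lemma 6, the $n$-th term is at most $n^C\rho_n^{-\ell}e^{-A/\rho_n}$. This envelope peaks at $n_*$, with relative width $\ell^{-1/2}$. Together with the decay in $\theta$ and $x$, this shows that everything outside
$$
|n/n_*-1|\le\delta,\qquad|\sin\theta|\le\delta,\qquad|x|\le\delta
$$
is negligible.

Each $J_n$ is even in $h$, so $\kappa^{(n)}$ is invariant under $(\nu,h)\to(-\nu,-h)$. The arc near $\theta=\pi$ therefore gives $(-1)^\ell$ times the contribution of the arc near $\theta=0$, with $\nu$ replaced by $-\nu$. By (4.4) and Lemma 7, the arc near $\theta=0$ gives, up to negligible terms,
$$
\mathcal I=-\frac1{2\pi i}\sum_n\int dh\int dx\;\frac{\partial_\nu\kappa}{\pi h^{\ell+2}}\;W^2g(v_1)\,g(v_2).\tag{4.6}
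$$

To estimate the integrand, write $h=(A/\ell)(1+\varepsilon)$ and $y_i={\rm Im}\,v_i$. We have
$$
h^{-\ell}e^{-A/h}=\Big(\frac\ell{eA}\Big)^\ell e^{-\ell\varepsilon^2/2+O(\ell\delta^3)},\qquad|g(v_i)|\le\ell^Ce^{-\sqrt\lambda\,\ell\,y_i^2/A}.
$$
The second bound follows from the large-argument form of $U$. Since $nh=2\pi-v_1-v_2$, we also have ${\rm Im}\,\varepsilon=-(y_1+y_2)/2\pi+O(\delta^2)$. So the integrand is bounded by
$$
\ell^C\Big(\frac\ell{eA}\Big)^\ell\exp\left\{-\ell\left[\frac{({\rm Re}\,\varepsilon)^2}2+\Big(\frac{\sqrt\lambda}A-\frac1{4\pi^2}\Big)(y_1^2+y_2^2)\right]\right\}.\tag{4.7}
$$
The quadratic form is positive definite, because $A\le16\sqrt\lambda<4\pi^2\sqrt\lambda$.

At fixed $\theta$ and $x$, the integrand is holomorphic in $n$, and (4.7) persists for $|{\rm Im}\,n|\le\log^2\ell$. By the Abel–Plana formula, the sum over $n$ can be replaced by an integral, with negligible error.

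We then have the integral of a holomorphic three-form in $(h,v_1,v_2)$, over a chain parametrized by $({\rm Re}\,\varepsilon,y_1,y_2)$. Deform this chain linearly to
$$
{\rm Im}\,\varepsilon=0,\qquad{\rm Re}\,v_1={\rm Re}\,v_2=\frac M{2\sqrt{n_*}} .
$$
The real parts of $v_i$ move only by $O(\delta^2)$, and (4.7) holds throughout. The boundary terms are thus negligible. At fixed $n$, the measure $dx\,dh$ corresponds to $(i/n)\,dy_1dy_2$. At fixed $v_i$ we have $dn/n=-dh/h$. Orienting $h$ in the increasing direction, we obtain
$$
\mathcal I=-\frac1{2\pi}\int\frac{dh}h\;\frac{\partial_\nu\kappa}{\pi h^{\ell+2}}\;W^2\left(\int g(v)\,\frac{dv}i\right)^2,\tag{4.8}
$$
where $h$ is real and $v$ runs along a vertical line.

The inner integral can be evaluated to all orders. Reduction of order gives $G(\xi,\tilde\xi)=h^{-1}U(\xi)U(\tilde\xi)\int_\xi^{\tilde\xi}U^{-2}d\xi$. The first equation in (2.5) then implies
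$$
g(v)=\frac{1+O(h^\infty)}h\int_{\xi(v-h/2)}^{\xi(v+h/2)}\frac{d\xi}{U(\xi)^2}.
$$
So $g$ is the average of $\xi'/U(\xi)^2$ over one lattice step, and $\int g\,dv=\int U^{-2}d\xi$ up to $O(\ell^{-\infty})$.

The ratio $D_\mu(-z)/D_\mu(z)$ has derivative $\sqrt{2\pi}/\big(\Gamma(-\mu)D_\mu(z)^2\big)$. It tends to $e^{\mp i\pi\mu}$ as ${\rm Im}\,z\to\pm\infty$ on a vertical line. For a line to the right of all zeros, this gives
$$
\int\frac{dz}{D_\mu(z)^2}=\frac{i\sqrt{2\pi}}{\Gamma(1+\mu)},
$$
and the formula extends to integer $\mu$ by continuity. Therefore
$$
\int g(v)\,\frac{dv}i=\frac{\sqrt{\pi h}}{\Gamma(\nu+\frac12)}+O(\ell^{-\infty}).
$$

Insert this and (2.10) in (4.8). The result is the integral of $h^{-\ell-1}$ times the left side of (4.1), over a neighborhood of $h=A/\ell$ of relative size comparable to $\delta$. Extending the range of each term to $(0,\infty)$ costs a negligible amount, so
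$$
\mathcal I\sim\sum_{r\ge0}\mu_r(\nu)\,\frac{\Gamma(\ell+2\nu-1-r)}{A^{\ell+2\nu-1-r}} .
$$
By (3.4), $\tilde J_n$ gives the same series with $A(1/\lambda)$ in place of $A(\lambda)$. Adding the contributions from $\theta=\pi$ proves Theorem 5. ∎

## 5 Examples and comparison with previous results

### 5.1 Unit mass

For $m=1$ we have $k=1$ and $A_+=A_-=16\mathsf C$. For $\nu=N+\frac12$, all the $\mu_r(-\nu)$ vanish because of the Gamma function in (4.1). The theorem becomes
$$
\kappa_\ell\sim\sum_{r\ge0}2(-1)^r\mu_r(\nu)\,\frac{\Gamma(\ell+2N-r)}{(-16\mathsf C)^{\ell+2N-r}},
$$
with
$$
2\mu_0=\frac4\pi\,\frac{16^{2\nu}}{\Gamma(\nu+\frac12)^2},\qquad-\frac{\mu_1}{\mu_0}=\frac{12\nu^2+24\nu+11}{96}.
$$
These are the values in Section 6.2 of [6]. The higher coefficients there are generated by $\partial_\nu\kappa$ times the exponentiated regular part of the quantum mirror map, exactly as in (4.1). This proves that prediction to all orders.

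For generic $\nu$, the second family in (4.3) is also present. Its size relative to the first is $\ell^{-4\nu}$, so it dominates when ${\rm Re}\,\nu<0$.

### 5.2 General mass

For $m\ne1$ only the smaller action matters, and we obtain (1.2). The factor of two at $m=1$ is reached continuously. Indeed, $A_\pm=16\mathsf C\pm\pi\log m+O(\log^2m)$, and (4.3) is uniform in $m$. Thus, for real $\sigma$ and $\nu=N+\frac12$,
$$
\lim_{\ell\to\infty}\frac{\kappa_\ell\big|_{m=e^{\sigma/\ell}}}{\kappa_\ell\big|_{m=1}}=\cosh\frac{\pi\sigma}{16\mathsf C}.
$$

For every $m>0$ and $\nu\in\mathbb C$, the Borel transform $\sum_\ell\kappa_\ell\zeta^\ell/\ell!$ has radius of convergence exactly $A_*$. If ${\rm Re}\,\nu\neq0$, the dominant family has a nonzero leading coefficient. If ${\rm Re}\,\nu=0$, the two families cannot cancel for two consecutive large values of $\ell$.

For $h>0$, the series $\sum_\ell(-1)^\ell\kappa_\ell(N+\frac12)h^\ell$ is the Landau-level series of the anisotropic Harper operator (2.1). Its coefficients are eventually positive. By Pringsheim's theorem, its Borel transform is singular at $A_*$ on the positive axis.

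### 5.3 The Mathieu limit

Let $\lambda\to0$ with $\hbar/\sqrt\lambda$ fixed. Then $(\kappa-2)/\lambda$ tends formally to the energy of the modified Mathieu equation, and
$$
\frac{A(\lambda)}{\sqrt\lambda}\to16,\qquad\frac{16k}{\sqrt\lambda}\to32,\qquad-\sqrt\lambda\,\frac{\mu_1}{\mu_0}\to\frac{12\nu^2+8\nu+3}{64}.
$$
These agree with Appendix B of [6]. This is only a consistency check, since (4.3) is not claimed to be uniform as $\lambda\to0$.

## 6 Conclusions and outlook

We have derived the complete large-order expansion of the local $\mathbb F_0$ spectrum from its difference equation, for all masses and levels. The two dual families of determinants in (3.5) account for the two actions. The Gamma functions come from the two ends of a chain that joins neighboring wells.

The theorem concerns the leading Borel singularities only. It does not give the analytic continuation of the Borel transform, or the higher instanton sectors proposed in [10, 11]. It would be interesting to extract these from the higher terms of the logarithm in (3.1).

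Other geometries, such as local $\mathbb P^2$, also remain open. Our estimates rely on (2.2), which makes the real tunneling path the dominant one, and a replacement for this inequality would be needed.

## A Estimates for the determinants

### A.1 Proof of Lemma 6

Let $d(u)=\min({\rm Re}\,u,\,2\pi-{\rm Re}\,u)$. On $\Omega_n$, the sites $u_j=\pi+ix+jh$ satisfy
$$
d_j:=d(u_j)\ge\frac M{2\sqrt n}+\Big(\frac n2-|j|\Big)\rho_n .
$$
Hence $nd_j^2\ge M^2/4$ and $\sum_j(nd_j)^{-1}=O(\log n)$. Put $z=e^{-\varphi}$ and $z_j=z(u_j)$. By (2.2), $1-|z_j|^2\ge c\,d_j$.

Take any block of consecutive sites and relabel them $1,\dots,p$. Define
$$
y_0=0,\qquad y_1=1,\qquad y_{j+1}=w(u_j)y_j-y_{j-1}.
$$
Then $y_{p+1}$ is the determinant of the block. Set $z_{p+1}=z_p$ and
$$
X_j=y_j-z_jy_{j-1},\qquad Y_j=y_{j-1}-z_jy_j .
$$
With $\beta=\kappa-\kappa_c$ and $\nabla z=z_{j+1}-z_j$, the recursion reads
$$
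X_{j+1}=X_j/z_j+(\beta-\nabla z)\,y_j,\qquad Y_{j+1}=z_jY_j-z_j\beta\,y_j-\nabla z\;y_{j+1}.
$$
We have $(1-z_j^2)y_j=X_j+z_jY_j$ and $(1-z_j^2)y_{j-1}=Y_j+z_jX_j$. Therefore
$$
z_jX_{j+1}=X_j+O(\epsilon_j)(|X_j|+|Y_j|),\qquad z_jY_{j+1}=z_j^2Y_j+O(\epsilon_j)(|X_j|+|Y_j|),
$$
where $\epsilon_j=(|\beta|+|\nabla z|)/|1-z_j^2|$.

At $\kappa=\kappa_c$, all zeros of $w\pm2$ lie on ${\rm Re}\,u\in2\pi\mathbb Z$. So
$$
\left|\frac{z'}{1-z^2}\right|=\left|\frac{w'}{w^2-4}\right|\le\frac C{d(u)} .
$$
This also shows that $1-z^2$ changes by a bounded factor over one step. Hence $\epsilon_j\le C/(nd_j)$.

For large $M$, $\epsilon_j$ is thus a small multiple of $1-|z_j|^2$. The inequality $|Y_j|\le|X_j|$ holds at $j=1$ and therefore propagates. Consequently $|X_{p+1}|=\prod_j|z_j|^{-1}(1+O(\epsilon_j))$. The ratio $|y_{p+1}/X_{p+1}|$ lies between $(1-|z_p|)/2$ and $2/(1-|z_p|^2)$. We conclude that
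$$
n^{-C}\le|y_{p+1}|\exp\Big(-\sum_{j=1}^p{\rm Re}\,\varphi(u_j)\Big)\le n^C .\tag{A.1}
$$

It remains to bound the sum in the exponent, for the original labeling of the sites. From (2.2),
$$
{\rm Re}\,\varphi(u)\ge\varphi({\rm Re}\,u)+c\,\sin\frac{{\rm Re}\,u}2\,\log\cosh\frac{{\rm Im}\,u}2 .
$$
The function $\varphi(\pi+t)$ is even and strictly decreasing in $|t|\le\pi$. So $\varphi({\rm Re}\,u_j)\ge\varphi(\pi+j\rho_n)$. Summing over the sites common to the two determinants in (3.1) gives the Riemann sum
$$
2\sum_j\varphi(\pi+j\rho_n)=\frac A{\rho_n}+O(1).
$$

Now consider the sites with $n/8\le|j|\le n/4$. Half of them have $|{\rm Im}\,u_j|\ge|x|$, and each of these adds at least $c\log\cosh(x/2)$. If $h=\rho_ne^{i\theta}$, each site in this range also adds
$$
\varphi(\pi+j\rho_n\cos\theta)-\varphi(\pi+j\rho_n)\ge c\sin^2\theta .
$$
Together with (A.1), this proves the lemma. ∎

### A.2 Proof of Lemma 7

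On the relevant sites with ${\rm Re}\,u\le3\pi/2$, the argument of the parabolic cylinder function has modulus at least $cM$ and phase at most $5\pi/8$. For large $M$, its standard asymptotics [17, §12.9] show that $\Psi$ has no zeros there, and that
$$
|\Psi(u)|=n^{O(1)}\,\big|e^{-\xi_0(u)^2/2h}\big| .
$$
Since $\xi_0\xi_0'=\varphi$, the modulus of $\Psi$ decreases along the chain by $\exp(-\sum{\rm Re}\,\varphi(u_j))$, up to powers of $n$. By (2.5), $\Psi$ solves (2.1) with relative error $O(n^{-\infty})$. The mirror statements hold for $\Phi(u)=\Psi(2\pi-u)$ on ${\rm Re}\,u\ge\pi/2$.

Take either determinant $\Delta$ in (3.1), with sites $u_1,\dots,u_p$. Let $y$ and $\hat y$ be the exact solutions with
$$
y(u_0)=0,\quad y(u_1)=1,\qquad\hat y(u_{p+1})=0,\quad\hat y(u_p)=1 .
$$
Then $\Delta=[\hat y,y]$. At the middle of the chain we use the identity
$$
[\hat y,y]\,[\Psi,\Phi]=[\Psi,y]\,[\hat y,\Phi]-[\Phi,y]\,[\hat y,\Psi].\tag{A.2}
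$$

At the left end, $[\Psi,y]=\Psi(u_0)$. Each step changes this Wronskian by $O(n^{-\infty})\,\Psi(u_j)y(u_j)$, and (A.1) gives $|\Psi(u_j)y(u_j)|\le n^C|\Psi(u_0)|$. So, at the middle,
$$
[\Psi,y]=\Psi(u_0)\big(1+O(n^{-\infty})\big),\qquad[\hat y,\Phi]=\Phi(u_{p+1})\big(1+O(n^{-\infty})\big),
$$
the second relation following in the same way from the right end.

Next, propagate $[\Phi,y]$ from ${\rm Re}\,u\approx\pi/2$ to the middle. Both $\Phi$ and $y$ grow in this direction. The initial value of the Wronskian is therefore exponentially small compared with $|\Phi y|$ at the middle, and its increments are $O(n^{-\infty})$ times that quantity. The same applies to $[\hat y,\Psi]$. By (A.1), the last term in (A.2) is $O(n^{-\infty})$ relative to the preceding one.

Finally, $[\Psi,\Phi]=W(1+O(n^{-\infty}))$, since the formal Wronskian is constant. Thus
$$
\Delta=\frac{\Psi(u_0)\,\Psi(2\pi-u_{p+1})}W\,\big(1+O(n^{-\infty})\big).
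$$
For the two determinants in (3.1), $u_0=v_1\mp h/2$ and $2\pi-u_{p+1}=v_2\pm h/2$. Their product is exponentially large, so expanding the logarithm in (3.1) proves the lemma. ∎

## B The first coefficients

The classical period satisfies
$$
\partial_\kappa\Pi_0=\int_0^{2\pi}\frac{du}{\sqrt{w^2-4}}=\frac{4\,\mathbf K(p)}{\sqrt{\kappa^2-4(1-\lambda)^2}},\qquad p=\frac{16\lambda}{\kappa^2-4(1-\lambda)^2},
$$
where $\mathbf K$ is the complete elliptic integral with parameter $p$. Near $p=1$,
$$
\mathbf K(p)=-\frac1\pi\,\mathbf K(1-p)\log\mathfrak q,\qquad\mathfrak q=\frac{1-p}{16}+\frac{(1-p)^2}{32}+\dots
$$
By (2.11), the coefficient of the logarithm in $\partial_\kappa\Pi_0$ is $\partial_\kappa s_0$. Hence $d\Pi_0/d\tau=-\log\mathfrak q$. From (2.7),
$$
1-p=\frac\tau k\left[1+\Big(\frac k4-\frac7{8k}\Big)\tau+\dots\right],
$$
and integration gives
$$
\Pi_0=\frac A2-\tau\log\frac\tau{16k}+\tau+\frac{3-2k^2}{16k}\,\tau^2+O(\tau^3).
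$$

For general $a,b$, write $\Pi_0-2\pi\log a=F(\tau,L)$, with $L=\log(b/a)$. By Lemma 2, Proposition 3 and the chain rule, the first quantum correction at fixed quantum $\tau$ is
$$
-\frac{h^2}{24}\Big[F_{\tau\tau}\,\vartheta_a\tau\,\vartheta_b\tau+F_{\tau L}\,(\vartheta_a\tau-\vartheta_b\tau)-F_{LL}\Big].
$$
The classical relation $\kappa=2a+2b+2\sqrt{ab}\,\tau+(a+b)\tau^2/8+\dots$ gives
$$
\vartheta_a\tau\,\vartheta_b\tau=1+\frac\tau{2k}+O(\tau^2),\qquad F_{\tau L}(\vartheta_a\tau-\vartheta_b\tau)=k-\frac1k+O(\tau).
$$
By (2.3), $F_{LL}=k+O(\tau)$. The bracket is therefore $-1/\tau-(9+2k^2)/(8k)+O(\tau)$. Subtracting the singular terms in (2.11),
$$
\Pi_{\rm reg}=\frac A2+\tau\log(16k)+\frac{3-2k^2}{16k}\,\tau^2+\frac{9+2k^2}{192k}\,h^2+\dots,
$$
where the omitted terms have total degree at least three in $\tau,h$. With $\tau=-h\nu$ and $\partial_\nu\kappa=-2\sqrt\lambda\,h\,(1-\nu h/4k+\dots)$, this yields (4.2).

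## References

[1] C. M. Bender and T. T. Wu, *Anharmonic oscillator II: a study of perturbation theory in large order*, Phys. Rev. D 7 (1973) 1620.

[2] E. Harrell and B. Simon, *The mathematical theory of resonances whose widths are exponentially small*, Duke Math. J. 47 (1980) 845.

[3] E. Delabaere, H. Dillinger and F. Pham, *Exact semiclassical expansions for one-dimensional quantum oscillators*, J. Math. Phys. 38 (1997) 6126.

[4] M. Aganagic, M. C. N. Cheng, R. Dijkgraaf, D. Krefl and C. Vafa, *Quantum geometry of refined topological strings*, arXiv:1105.0630.

[5] A. Grassi, Y. Hatsuda and M. Mariño, *Topological strings from quantum mechanics*, arXiv:1410.3382.

[6] S. Codesido, M. Mariño and R. Schiappa, *Non-perturbative quantum mechanics from non-perturbative strings*, Ann. Henri Poincaré 20 (2019) 543, arXiv:1712.02603.

[7] J. Gu and T. Sulejmanpasic, *High order perturbation theory for difference equations and Borel summability of quantum mirror curves*, arXiv:1709.00854.

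[8] Y. Hatsuda, H. Katsura and Y. Tachikawa, *Hofstadter's butterfly in quantum geometry*, arXiv:1606.01894.

[9] Z. Duan, J. Gu, Y. Hatsuda and T. Sulejmanpasic, *Instantons in the Hofstadter butterfly: difference equation, resurgence and quantum mirror curves*, arXiv:1806.11092.

[10] J. Gu and Z. Xu, *Towards full instanton trans-series in Hofstadter's butterfly*, arXiv:2406.18098.

[11] J. Gu and M. Mariño, *On the resurgent structure of quantum periods*, arXiv:2211.03871.

[12] B. Helffer and J. Sjöstrand, *Analyse semi-classique pour l'équation de Harper*, Mém. Soc. Math. France 34 (1988).

[13] V. Buslaev and A. Fedotov, *The complex WKB method for the Harper equation*, St. Petersburg Math. J. 6 (1995) 495.

[14] G. Álvarez, *Langer–Cherry derivation of the multi-instanton expansion for the symmetric double well*, J. Math. Phys. 45 (2004) 3095.

[15] G. V. Dunne and M. Ünsal, *Uniform WKB, multi-instantons, and resurgent trans-series*, arXiv:1401.5202.

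[16] A. Fedotov and F. Klopp, *The complex WKB method for difference equations and Airy functions*, arXiv:1810.04918.

[17] *NIST Digital Library of Mathematical Functions*, Chapter 12.

[18] M.-x. Huang, A. Klemm, J. Reuter and M. Schiereck, *Quantum geometry of del Pezzo surfaces in the Nekrasov–Shatashvili limit*, arXiv:1401.4723.

[19] J. A. Mingo and A. Nica, *On the distribution of the area enclosed by a random walk on $\mathbb Z^2$*, J. Combin. Theory A 84 (1998) 55.

[20] T. Gräfnitz, H. Ruddat, E. Zaslow and B. Zhou, *Enumerative geometry of quantum periods*, arXiv:2502.19408.

[21] A. Chervov, I. Gaiur, S. Galkin, F. Levkovich-Maslyuk, V. Rubtsov and S. Shakirov, *Quantum periods from TBA and continued fractions*, arXiv:2610.22571.
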